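# The growth of perfect sequence covering arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $g(n,t)$ be the least $\lambda$ for which some multiset of permutations of $n$ symbols contains every sequence of $t$ distinct symbols as a subsequence exactly $\lambda$ times. We prove that $g(n,4)=O(n^2\log n)$. This matches the known lower bound up to one logarithm and determines the growth exponent at strength four, which was previously known only to lie between $2$ and $3$. For every fixed $t$ we prove that $g(n,t)=O(n^t\log^2 n)$, and that every multiplicity above this bound occurs. The general bounds in the literature have exponent $35t$, an unspecified multiple of $t$, or an exponent superlinear in $t$. The known lower bound has exponent $\lfloor t/2\rfloor$.

## 1. Introduction

We regard permutations of $[n]=\{1,\dots,n\}$ as linear orders. A *perfect sequence covering array* $\mathrm{PSCA}(n,t,\lambda)$ is a multiset of orders of $[n]$ such that every sequence of $t$ distinct symbols is a subsequence of exactly $\lambda$ of them. Equivalently, it has $t!\lambda$ members, and a uniformly random member induces a uniformly random order on every set of at most $t$ symbols.

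Let $g(n,t)$ be the least positive $\lambda$ for which such an array exists. Deleting symbols shows that $g(n,t)$ is nondecreasing in $n$. Iurlano [11] observed that these arrays are the *$t$-rankwise independent families* of Itoh, Takei and Tarui [9].

Yuster [17] asked how $g(n,t)$ grows for fixed $t$. Gentle and Wanless [6] determined several small values and used permutation groups to obtain bounds for $n\le 32$.

### Previous bounds

- **Lower bounds.** For fixed $t$, $g(n,t)=\Omega(n^{\lfloor t/2\rfloor})$, by Itoh, Takei and Tarui [10] and Bargachev [1]. Yuster [17] proved $g(n,3)\ge n/6$ and $g(n,4)\ge n(n-3)/48$.
- **Strength three.** Tarui, Itoh and Takei [16] proved $g(n,3)=O(n\log^2 n)$. Yuster [17] independently obtained a nearly linear bound, which is $O(n\log n)$ when $n=3^{2^k}$. This was the only $t\ge3$ for which the growth exponent was known.
- **Strength four.** The best upper bound, dating from 2003, was $g(n,4)=O(n^3\log^6 n)$ [16]; see also [11]. Gentle [5] notes that the asymptotic behaviour of $g(n,4)$ is unresolved.
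- **General strength.** The known upper bounds are $n^{O(t^2/\log t)}$ [9], $O(n^{t(t-2)})$ by Gentle [5], $(Cn)^{Ct}$ for an unspecified $C$ by Kuperberg, Lovett and Peled [13], and $(Cn)^{35t}$ by Harvey and Sahami [8]. See [12] for a summary.

### New results

Our first result raises the strength from three to four at linear cost.

**Theorem 1.** *Let $n\ge4$. If there is a $\mathrm{PSCA}(n,3,\lambda)$ and a Hadamard matrix of order $h\ge n$, then there is a $\mathrm{PSCA}(n,4,h\lambda)$.*

**Theorem 2.** *There is an absolute constant $C$ such that, for all $n\ge 4$,*
$$\frac{n(n-3)}{48}\le g(n,4)\le Cn^2\log n .$$
*In particular, $g(n,4)=n^{2+o(1)}$.*

The lower bound is Yuster's. The upper bound is new, and the construction is explicit. It also improves small cases substantially. It gives $g(14,4)\le112$ and $g(24,4)\le576$, whereas the bounds in [6] are $5040$ and $10\,200\,960$.

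**Theorem 3.** *For every $t\ge2$ there is a constant $C_t$ such that a $\mathrm{PSCA}(n,t,\lambda)$ exists for every $n\ge t$ and every integer $\lambda\ge C_t\,n^t\log^2 n$. In particular,*
$$g(n,t)=O_t(n^t\log^2 n).$$

A PSCA is defined by $\Theta_t(n^t)$ linear equations. If real weights were allowed, Carathéodory's theorem would give a solution supported on $O_t(n^t)$ orders. Theorem 3 shows that equal weights can be achieved within a factor $\log^2 n$ of this bound.

Theorem 3 is an existence result for fixed $t$, whereas the construction in [8] is explicit and uniform in $t$. We do not determine the exponent for $t\ge5$; we confine it to the interval $[\lfloor t/2\rfloor,t]$.

Sections 2 and 3 are independent. Logarithms are natural.

## 2. Strength four

### 2.1 Folding

Let $\pi$ be an order of $[n]$ and let $\varepsilon\in\{\pm1\}^n$. The *fold* $\pi^\varepsilon$ lists the symbols of sign $+1$ in the order $\pi$, followed by the symbols of sign $-1$ in the reverse of the order $\pi$. With fully independent signs this is the one-shelf shuffle of [4].

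Folding commutes with restriction to a subset. For a fixed order of four symbols, the distribution of its fold depends only on its first two symbols. We show that a strength-three array, together with its reversal, already makes those two symbols uniform.

**Proof of Theorem 1.** Let $X$ be a $\mathrm{PSCA}(n,3,\lambda)$. Choose a uniformly random member of $X$ and reverse it with probability $1/2$. Call the result $\pi$. It is uniform on every set of at most three symbols.

Fix a four-element set $S$, and let $a\in S$. Apply inclusion–exclusion to the three events "$a$ precedes $x$", for $x\in S\setminus\{a\}$. This gives
$$\Pr(a\text{ is last in }S)=1-3\cdot\tfrac12+3\cdot\tfrac13-\Pr(a\text{ is first in }S).$$
The two probabilities are equal by reversal symmetry, so both are $1/4$. (This step is a case of a theorem of Bargachev [2].) Hence, for distinct $a,b\in S$,
$$
\begin{aligned}
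\Pr(\pi|_S\text{ begins with }a,b)
&=\Pr(b\text{ is first in }S\setminus\{a\})-\Pr(b\text{ is first in }S)\\
&=\tfrac13-\tfrac14=\tfrac1{12}.
\end{aligned}\tag{1}
$$

Let $H$ consist of $n$ columns of a Hadamard matrix of order $h$. Independently of $\pi$, choose $\varepsilon$ uniformly from the $2h$ rows of $H$ and $-H$. Products of one or three distinct coordinates of $\varepsilon$ have mean zero by negation. Products of two distinct coordinates have mean zero by orthogonality. Thus any three coordinates are independent uniform signs.

Condition on $\pi$, and write $\pi|_S=(a,b,c,d)$. The order $\pi^\varepsilon|_S$ is determined as follows:

- $a$ is at the left or right end, according to $\varepsilon_a$;
- $b$ is at the left or right end of the other three symbols, according to $\varepsilon_b$;
- $c$ precedes or follows $d$, according to $\varepsilon_c$.

A prescribed order $(w_1,w_2,w_3,w_4)$ of $S$ therefore has conditional probability $1/8$ if
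$$(a,b)\in\{(w_1,w_2),\ (w_1,w_4),\ (w_4,w_1),\ (w_4,w_3)\},$$
and conditional probability zero otherwise. By (1), its probability is $4\cdot\frac1{12}\cdot\frac18=\frac1{24}$.

We made $6\lambda\cdot2\cdot2h=24h\lambda$ equally likely choices. The resulting folds form a $\mathrm{PSCA}(n,4,h\lambda)$. ∎

### 2.2 The strength-three input

The next recursion is Yuster's [17]; affine planes were used earlier in [16]. We include the short proof.

**Lemma 4.** *If $q\ge3$ is a prime power, then $g(q^2,3)\le2(q+1)\,g(q,3)$.*

**Proof.** Take the points of an affine plane of order $q$ as symbols. Label the lines of each parallel class by $[q]$, and label the points of each line by $[q]$.

Independently choose a uniform parallel class, a uniform member $\pi$ of a $\mathrm{PSCA}(q,3,\lambda)$, and a fair coin. List the lines of the class in the order $\pi$. Within each line, list the points in the order $\pi$ or its reverse, according to the coin. There are $6\cdot2(q+1)\lambda$ equally likely choices.

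Fix three points and a class. If the points lie on one line of the class, or on three different lines, their order is uniform. If exactly two share a line, their order is uniform among the four orders in which those two are adjacent.

The last case never occurs for a collinear triple. For a noncollinear triple it occurs in exactly three classes, one for each pair. Each order of the triple has two adjacent pairs, so its average probability over these three classes is $\frac23\cdot\frac14=\frac16$. ∎

Choosing $q$ close to $\sqrt n$ at each step removes the rounding losses in [16, 17].

**Lemma 5.** $g(n,3)=O(n\log n)$.

**Proof.** Put $c(n)=g(n,3)/(n\log n)$. By the prime number theorem with its classical error term, for every $n$ above some constant $n_0$ there is a prime $q$ with
$$\sqrt n\le q\le\sqrt n\,(1+2/\log n).$$
We may assume that $3\le q\le n^{2/3}$. By Lemma 4 and monotonicity,
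$$c(n)\le\frac{2q(q+1)\log q}{n\log n}\,c(q)\le\Bigl(1+\frac{C}{\log n}\Bigr)c(q)$$
for an absolute constant $C$. Iterate until the argument is at most $n_0$. The logarithm of each argument is at most $2/3$ of the logarithm of the previous one. The terms $C/\log n$ therefore have bounded sum, and $c(n)$ is bounded. ∎

**Proof of Theorem 2.** There is a Hadamard matrix whose order is a power of two in $[n,2n)$. Theorem 1 gives $g(n,4)\le2n\,g(n,3)$, and Lemma 5 gives the upper bound. The lower bound is from [17]. ∎

For the numerical examples, the bound $g(14,3)\le7$ from [6] and $h=16$ give $g(14,4)\le112$. Also $g(5,3)=2$ by [17], so Lemma 4 gives $g(24,3)\le g(25,3)\le24$. Taking $h=24$ gives $g(24,4)\le576$.

## 3. Arbitrary strength

We prove Theorem 3 by absorption. We build a multiset containing many small groups of orders, each of which can be replaced by another group of the same size. Every individual order is uniformly random, so the initial error is small. Successive batches of replacements halve the error until it is $O(\log n)$, and a final batch removes it exactly. We do this first on pairs, then on triples, and so on.

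Fix $t$, assume that $n$ is large in terms of $t$, and put $L=\log n$. The letter $C$ and all implied constants depend only on $t$, and $C$ may change from line to line. We write $\|\cdot\|$ for the maximum norm and $x_+=\max(x,0)$.

### 3.1 Standard inequalities

We use three standard facts.

**(B) Bernstein's inequality with a union bound.** Let $Z_1,\dots,Z_M$ be independent mean-zero random vectors of dimension at most $(t+1)n^t$, with $\|Z_i\|\le4^t$. If every coordinate of $\sum_iZ_i$ has variance at most $W$, then
$$\mathbb E\Bigl\|\sum_iZ_i\Bigr\|\le C\bigl(\sqrt{WL}+L\bigr).$$

**(H) Hypercontractivity** [15, Theorem 9.22]. If $G$ is a real polynomial of degree at most $t$ in independent uniform signs, then
$$(\mathbb E\,G^2)^{1/2}\le3^t\,\mathbb E|G|.$$

**(S) Symmetrization and contraction** [14, Lemma 6.3 and Theorem 4.12]. Let $\phi_1,\dots,\phi_M$ be independent copies of a bounded random vector $\phi$. Let $\eta_1,\dots,\eta_M$ be independent uniform signs, independent of these vectors. Then
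$$\mathbb E\sup_{\|y\|_1\le1}\Bigl|\sum_i\langle\phi_i,y\rangle_+-M\,\mathbb E\langle\phi,y\rangle_+\Bigr|\le4\,\mathbb E\Bigl\|\sum_i\eta_i\phi_i\Bigr\|.$$

### 3.2 Error vectors

For $S\subseteq[n]$, let $V_S$ be the real vector space whose basis is the set of orders of $S$. The empty set has one order. For $T\subseteq S$, restriction of orders extends linearly to a map $V_S\to V_T$. Let $K_S$ be the subspace of $V_S$ whose vectors restrict to zero on every proper subset of $S$.

Put $V=\bigoplus_{|S|\le t}V_S$, so that $\dim V\le(t+1)n^t$. For $v\in V$, write $v_S$ for its component in $V_S$, and put
$$|v|_s=\max_{|S|=s}\|v_S\|.$$
Call $v$ *$s$-admissible* if $v_S\in K_S$ for every $s$-set $S$.

An order $\pi$ of $[n]$ defines a vector $P(\pi)\in V$ by $P(\pi)_S=\pi|_S$. The *error* of a multiset $X$ of orders is the vector $\operatorname{err}(X)\in V$ with
$$\operatorname{err}(X)_S=\sum_{\pi\in X}\pi|_S-\frac{|X|}{|S|!}\sum_{\sigma\text{ an order of }S}\sigma .$$

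The error is additive under multiset union, and the error of a uniformly random order has mean zero. If $|X|=t!\lambda$, then $\operatorname{err}(X)$ is an integer vector, and it is zero exactly when $X$ is a $\mathrm{PSCA}(n,t,\lambda)$.

The error always vanishes on sets of size at most one. Moreover, $\operatorname{err}(X)_S$ restricts to $\operatorname{err}(X)_T$ for $T\subseteq S$. Consequently,
$$\text{if }\operatorname{err}(X)\text{ vanishes on all sets of size less than }s,\text{ then it is }s\text{-admissible}.\tag{2}$$

### 3.3 Cubes

Our replacements are analogues of the product trades used for integral designs by Graver and Jurkat [7].

Let $2\le s\le t$. An *$s$-cube* consists of disjoint nonempty sets $A_1,\dots,A_s\subseteq[n]$, called its *parts*, together with two *keys* $u_a^0,u_a^1\in[0,1]$ for every $a\in[n]$. All $2n$ keys are distinct.

For $\omega\in\{0,1\}^s$, let $\pi_\omega$ sort $[n]$ by increasing key. Here a symbol $a\in A_i$ uses $u_a^{\omega_i}$, and a symbol outside the parts uses $u_a^0$. The orders with $|\omega|=\sum_i\omega_i$ even form the *even half* of the cube. The others form its *odd half*. Put
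$$\phi=\sum_{\omega\in\{0,1\}^s}(-1)^{|\omega|}P(\pi_\omega).$$

To *switch* the cube is to replace its even half by its odd half. This preserves the number of orders and subtracts $\phi$ from the error. Clearly $\|\phi\|\le2^t$. If $T\cap A_i=\varnothing$, then changing $\omega_i$ does not change $\pi_\omega|_T$. Hence
$$\phi_T=0\quad\text{unless }T\text{ meets every part}.\tag{3}$$
In particular, switching an $s$-cube has no effect on sets of size less than $s$.

Call an $s$-set $S$ a *transversal* if it meets every part. In that case $\phi_S=\Delta_S$, where
$$\Delta_S=\sum_{\omega\in\{0,1\}^S}(-1)^{|\omega|}\bigl(\text{the order of }S\text{ given by the keys }u_a^{\omega_a}\bigr).$$
The vector $\Delta_S$ depends only on the relative order of the $2s$ keys of $S$. It changes sign when the two keys of any one element of $S$ are exchanged.

By *random keys* we mean independent uniform keys, chosen independently of the parts. With random keys:

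- every $\pi_\omega$ is a uniformly random order, so $\mathbb E\phi=0$;
- $\Delta_S$ and $-\Delta_S$ have the same distribution;
- every possible value of $\Delta_S$ has probability at least $1/(2s)!$.

The next lemma shows that there is no divisibility obstruction to correcting an error by cubes.

**Lemma 6.** *For each order $\sigma$ of an $s$-set $S$ there is a possible value $d_\sigma$ of $\Delta_S$ such that every $k=\sum_\sigma k(\sigma)\sigma\in K_S$ satisfies*
$$k=\sum_\sigma k(\sigma)\,d_\sigma .$$

**Proof.** Choose the keys $u_a^0$, for $a\in S$, to be increasing along $\sigma$. Choose the keys $u_a^1$ larger than all of these, and increasing in $a$. Let $d_\sigma$ be the resulting value of $\Delta_S$.

Fix $\omega\in\{0,1\}^S$ and put $T=\{a:\omega_a=0\}$. The corresponding order in $d_\sigma$ is $\sigma|_T$ followed by $S\setminus T$ in increasing order. If $T\ne S$, the sum of these orders with coefficients $k(\sigma)$ is zero, because $k$ restricts to zero on $T$. The remaining term, $\omega=0$, contributes $k$. ∎

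### 3.4 One random cube

For an integer $1\le b\le n/s$, a *random $(s,b)$-cube* has random keys, and its parts form a uniformly random sequence of $s$ disjoint $b$-sets. A given $s$-set is a transversal with probability
$$p=b^s\Big/\binom ns .$$
By (3), each coordinate of $\phi$ is nonzero with probability at most $2^tp$.

**Lemma 7.** *There is a constant $C_0\ge1$, depending only on $t$, with the following property. Let $\phi$ come from a random $(s,b)$-cube, and let $e\in V$ be $s$-admissible with $|e|_s\le R$. Then there is $v\in V$ such that $v_S=e_S$ for all $s$-sets $S$, $\|v\|\le C_0R$, and*
$$\langle v,y\rangle\le\frac{C_0Rb^{s/2}}{p}\;\mathbb E\langle\phi,y\rangle_+\qquad\text{for all }y\in V.$$

**Proof.** For each $s$-set $S$ define
$$f_S=\sum_\sigma e_S(\sigma)\,\frac{\mathbf 1[\Delta_S=d_\sigma]-\mathbf 1[\Delta_S=-d_\sigma]}{2\Pr(\Delta_S=d_\sigma)} .$$
This random variable depends only on the keys of $S$, and $|f_S|\le CR$. It changes sign when the two keys of any element of $S$ are exchanged. By Lemma 6,
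$$\mathbb E[f_S\Delta_S]=\sum_\sigma e_S(\sigma)d_\sigma=e_S .$$

Put
$$F=\sum_{S\text{ transversal}}f_S,\qquad v=\frac1p\,\mathbb E[F\phi].$$
If $a\in S\setminus T$, exchanging the keys of $a$ negates $f_S$ and leaves $\phi_T$ unchanged. Such a set $S$ contributes nothing to $v_T$. Therefore
$$v_T=\sum_{S\subseteq T,\ |S|=s}\mathbb E\bigl[f_S\phi_T\mid S\text{ is a transversal}\bigr].$$
This gives $\|v\|\le CR$, and $v_T=e_T$ when $|T|=s$.

Now fix $y$ and put $G=\langle\phi,y\rangle$. Condition on the parts and on all the unordered pairs $\{u_a^0,u_a^1\}$, and write $\mathbb E'$ for conditional expectation. The remaining randomness consists of independent uniform signs $\xi_a$, recording which key of $a$ is larger.

Each $\phi_T$ depends on at most $t$ of these signs, so $G$ is a polynomial of degree at most $t$ in them. Each $f_S$ depends only on the signs in $S$ and is odd in each of them. Thus $f_S=c_S\prod_{a\in S}\xi_a$ with $|c_S|\le CR$. These monomials are orthogonal, and there are $b^s$ transversals, so $(\mathbb E'F^2)^{1/2}\le CRb^{s/2}$. Cauchy–Schwarz and (H) give
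$$\mathbb E'[FG]\le CRb^{s/2}\,\mathbb E'|G| .$$
Taking expectations yields $p\langle v,y\rangle\le CRb^{s/2}\,\mathbb E|G|$. Finally, $\mathbb EG=0$, so $\mathbb E|G|=2\,\mathbb EG_+$. ∎

### 3.5 Halving the error

A *batch* $\mathcal B$ is a finite list of $s$-cubes. Let $X(\mathcal B)$ be the multiset union of their even halves. A *correction* from $\mathcal B$ is the sum of the vectors $\phi$ over some sublist.

In the next lemma, one batch works for all admissible errors simultaneously. This matters because the error we eventually correct depends on the batch itself. The proof uses random approximation of a zonoid by a zonotope, in the spirit of Bourgain, Lindenstrauss and Milman [3], followed by randomized rounding.

**Lemma 8.** *There is a constant $C_1$, depending only on $t$, such that for $2\le s\le t$ and every $R\ge C_1L$ there is a batch $\mathcal B$ of $s$-cubes, of size*
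$$M\le C\bigl(n^sL+n^{s/2}R\bigr),$$
*with the following properties.*

*(a) $\|\operatorname{err}(X(\mathcal B))\|\le C\sqrt{ML}$.*

*(b) For every $s$-admissible $e$ with $|e|_s\le R$, there is a correction $z$ from $\mathcal B$ with $|e-z|_s\le R/2$ and $\|z\|\le CR$.*

**Proof.** Let $\delta\in(0,1)$ be a small constant, chosen at the end, and put $C_1=1/\delta$. Until then, the constants $C$ do not depend on $\delta$. Set
$$b=\Bigl\lfloor\min\bigl\{n/s,\ (\delta R/L)^{2/s}\bigr\}\Bigr\rfloor\ge1,\qquad M=\Bigl\lceil \frac{C_0Rb^{s/2}}{p}\Bigr\rceil,$$
and put $\Lambda=\sqrt{MpL}+L$.

Since $b$ is at least half the minimum in its definition,
$$L\le M\le CRn^sb^{-s/2}\le C\bigl(n^{s/2}R+\delta^{-1}n^sL\bigr).\tag{4}$$
Also $Mp\le CRb^{s/2}\le C\delta R^2/L$ and $L\le\delta R$. Hence
$$\Lambda\le C\sqrt\delta\,R.\tag{5}$$

*Choosing the batch.* Let $\mathcal B$ consist of $M$ independent random $(s,b)$-cubes, with vectors $\phi_1,\dots,\phi_M$. We claim that, for a suitable $C$, each of the following statements holds with probability at least $3/4$:
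$$\|\operatorname{err}(X(\mathcal B))\|\le C\sqrt{ML};\tag{6}$$
$$\sum_i\phi_i(j)^2\le C(Mp+L)\quad\text{for every coordinate }j;\tag{7}$$
$$M\,\mathbb E\langle\phi,y\rangle_+\le\sum_i\langle\phi_i,y\rangle_++C\Lambda\|y\|_1\quad\text{for every }y\in V.\tag{8}$$

In each case we bound an expectation and apply Markov's inequality.

For (6), apply (B) to the errors of the even halves. These are independent and have mean zero.

For (7), apply (B) to the vectors with coordinates $\phi_i(j)^2-\mathbb E\phi_i(j)^2$. Each $\phi_i(j)^2$ has mean and variance $O(p)$. The expected maximum of the left side of (7) is therefore $O(Mp+\Lambda)=O(Mp+L)$.

For (8), inequality (B) gives $\mathbb E\|\sum_i\eta_i\phi_i\|\le C\Lambda$. Now use (S) and homogeneity in $y$.

Fix a batch satisfying (6), (7) and (8). It satisfies (a).

*A fractional correction.* Let $e$ be as in (b), and take $v$ from Lemma 7. By the choice of $M$ and by (8),
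$$\langle v,y\rangle\le\sum_i\langle\phi_i,y\rangle_++C\Lambda\|y\|_1\qquad\text{for all }y\in V.$$
The right side is the maximum of $\langle\,\cdot\,,y\rangle$ on the compact convex set
$$\Bigl\{\sum_ix_i\phi_i+w:\ x\in[0,1]^M,\ \|w\|\le C\Lambda\Bigr\}.$$
By the separation theorem, $v$ belongs to this set. Thus there is $x\in[0,1]^M$ with $\|v-\sum_ix_i\phi_i\|\le C\Lambda$.

*Rounding.* Select cube $i$ with probability $x_i$, independently for each $i$, and let $z$ be the resulting correction. By (7) and (B),
$$\mathbb E\Bigl\|z-\sum_ix_i\phi_i\Bigr\|\le C\Lambda .$$
So some correction $z$ satisfies $\|z-v\|\le C\Lambda$. By (5), this is at most $R/2$ once $\delta$ is small enough in terms of $t$.

Since $v$ agrees with $e$ on $s$-sets and $\|v\|\le C_0R$, property (b) follows. With $\delta$ now fixed, (4) gives the bound on $M$. ∎

### 3.6 Removing a small error

**Lemma 9.** *For $2\le s\le t$ there is a batch $\mathcal B$ of at most $Cn^sL$ $s$-cubes with the following properties.*

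*(a) $\|\operatorname{err}(X(\mathcal B))\|\le Cn^{s/2}L$.*

*(b) For every $s$-admissible integer vector $e$ with $|e|_s\le C_1L$, there is a correction $z$ from $\mathcal B$ with $|e-z|_s=0$ and $\|z\|\le CL$.*

**Proof.** For each $s$-set $S$, take $\lceil C'L\rceil$ cubes whose parts are the singletons of $S$. Give all these cubes independent random keys.

Each possible value of $\Delta_S$ has probability at least $1/(2s)!$. Take $C'$ large in terms of $t$. By Chernoff's inequality and a union bound, the following holds with probability at least $3/4$: for every $S$, every possible value of $\Delta_S$ occurs at least $s!\,C_1L$ times among the cubes belonging to $S$. By (B) and Markov's inequality, (a) also holds with probability at least $3/4$. Fix a batch with both properties.

Given $e$, do the following for each $s$-set $S$ and each order $\sigma$ of $S$ with $e_S(\sigma)\ne0$. Select $|e_S(\sigma)|$ previously unselected cubes belonging to $S$ that have
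$$\Delta_S=\operatorname{sign}(e_S(\sigma))\,d_\sigma.$$
Enough cubes are available, since at most $s!\,C_1L$ are needed for $S$ in total.

By Lemma 6, the selected cubes belonging to $S$ contribute exactly $e_S$ on $S$. By (3), they affect only supersets of $S$. The resulting correction $z$ therefore agrees with $e$ on every $s$-set. A set of size at most $t$ contains at most $2^t$ sets $S$, so $\|z\|\le CL$. ∎

### 3.7 Proof of Theorem 3

*Clearing the error on sets of one size.* Let $2\le s\le t$ and $C_1L\le R\le n^{2t}$. Take a batch from Lemma 8 for each of the parameters $R,R/2,R/4,\dots$ that is at least $C_1L$. There are $O(L)$ such parameters. Add the batch from Lemma 9, and let $Y(s,R)$ be the multiset union of all the even halves.

Summing the bounds in the two lemmas gives
$$|Y(s,R)|\le C\bigl(n^tL^2+n^{t/2}R\bigr),\tag{9}$$
$$\|\operatorname{err}(Y(s,R))\|\le C\Bigl(n^{t/2}L^2+\sqrt{n^{t/2}RL}\Bigr).\tag{10}$$
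In both estimates the terms involving $R$ form a geometric series.

Suppose that a multiset $X$ contains $Y(s,R)$ and has size divisible by $t!$. Suppose also that its error has norm at most $R$ and vanishes on all sets of size less than $s$. We use the batches in turn, switching the cubes in the correction that each one supplies.

By (3), the error stays zero on sets of size less than $s$. By (2), it stays $s$-admissible. It also stays integral. The batches from Lemma 8 reduce the error on $s$-sets to at most $C_1L$, and the batch from Lemma 9 then makes it zero.

The total change in any coordinate is at most $C(R+R/2+\cdots)+CL$. The new error therefore vanishes on all sets of size at most $s$, and has norm at most $C_2R$. Here $C_2\ge1$ depends only on $t$.

*Assembling the array.* Let $B\ge1$ be a constant to be chosen in terms of $t$. The constants $C$ below do not depend on $B$. Put
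$$R_s=C_2^{\,s-2}\,B\,n^{t/2}L^2\qquad(2\le s\le t).$$
For large $n$, all these numbers lie between $C_1L$ and $n^{2t}$. Let $Y$ be the multiset union of $Y(s,R_s)$ over $2\le s\le t$, and put $\lambda_0=|Y|$. By (9) and (10),
$$\lambda_0\le CB\,n^tL^2,\qquad\|\operatorname{err}(Y)\|\le C\sqrt B\,n^{t/2}L^2 .$$

Let $\lambda$ be an integer with $\lambda_0\le\lambda\le2\lambda_0$. Add $t!\lambda-|Y|$ independent uniformly random orders to $Y$. By (B), some outcome is a multiset $X$ of size $t!\lambda$ with
$$\|\operatorname{err}(X)\|\le C\sqrt B\,n^{t/2}L^2 .$$
Choose $B$ so that $C\sqrt B\le B$. Then $\|\operatorname{err}(X)\|\le R_2$.

The error of $X$ vanishes on sets of size at most one. Apply the clearing procedure for $s=2,3,\dots,t$ in turn. At the start of stage $s$, the orders in $Y(s,R_s)$ are still untouched. The error vanishes on sets of size less than $s$ and has norm at most $R_s$, so the procedure applies. After stage $t$ the error is zero, and we have a $\mathrm{PSCA}(n,t,\lambda)$.

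Every integer $\lambda\ge\lambda_0$ is a sum of integers in $[\lambda_0,2\lambda_0]$, and multiplicities add under multiset union. This proves the theorem for all sufficiently large $n$. The finitely many remaining values of $n$ follow by deleting symbols and enlarging $C_t$. ∎

## 4. Remaining questions

Theorem 1 shows that $g(n,3)=O(n)$ would imply $g(n,4)=\Theta(n^2)$. Removing the last logarithm at strength three would therefore settle the order of magnitude at both strengths.

For $t=3$ and $t=4$, the lower-bound exponent $\lfloor t/2\rfloor$ is now known to be correct. We do not know whether it is correct for any $t\ge5$.
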